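\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cS{\mathcal S}
\newcommand\cR{\mathcal R}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\renewcommand\hat{\widehat}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sinc}{sinc}

\title{Singularities of extremizers for endpoint Strichartz inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every maximizer of the $L^4_tL^\infty_x$ Strichartz inequality for the Schr\"odinger equation on the line has limited regularity and decays slowly. The maximizer and its Fourier transform belong to $H^s$ for $s<1/4$, but not to $H^{1/2}$, and at almost every time the solution is not differentiable at the points where its modulus is largest. We also add to the sharp inequality a remainder term, inversely proportional to the uncertainty product. For radial functions in the plane, we prove that the endpoint $L^2_tL^\infty_x$ inequality has no maximizer.
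\end{abstract}

\maketitle

\section{Introduction}

Consider the Schr\"odinger equation on the line,
\begin{equation}\label{eq:schr}
\begin{cases}
i\partial_tu+\partial_x^2u=0,\quad t\in\R,\quad x\in\R,\\
u_{|t=0}=f\in L^2(\R),
\end{cases}
\end{equation}
and denote its solution by $u=Uf$, so that $Uf(t)=e^{it\partial_x^2}f$. According to the Strichartz inequalities \cite{GinVel,KeeTao}, $U$ is bounded from $L^2$ to $L^p_tL^r_x$ whenever $2\le r\le\infty$ and $2/p+1/r=1/2$. The case $(p,r)=(4,\infty)$ implies all the others, by H\"older's inequality and conservation of mass. Our subject is the corresponding variational problem
\begin{equation}\label{eq:S}
\cS:=\sup_{f\ne0}\frac{\displaystyle\int_\R\norm{Uf(t)}_\infty^4\,dt}{\norm f_2^4},
\end{equation}
and the question is whether a function attaining this supremum can be smooth or rapidly decaying.

Three kinds of results are known for problems of this type. The first identifies the maximizers. They are Gaussians for $r=6$ \cite{Foschi,HunZha} and for $r=4$ \cite{BBCH,Carneiro}, and Gon\c calves \cite[Conj.~1]{Goncalves} conjectured that Gaussians are optimal for all admissible exponents. Gon\c calves, Negro and Oliveira e Silva \cite{GNO} recently disproved this: on the line, Gaussians are local maximizers for $2<r<10$, but not for $10<r\le\infty$. Their result leaves open what the maximizers look like in the second range.

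The second kind concerns existence. Kunze \cite{Kunze} treated $r=6$, and Shao \cite[Cor.~1.8]{Shao} treated the admissible pairs with $p>2$ in all dimensions (see Remark \ref{rk:existence} about $r=\infty$). Inequalities with time exponent $p=2$ are not covered by these works.

The third kind derives regularity from the Euler--Lagrange equation. Smoothness, analyticity or fast decay of maximizers was proved in this way for the Stein--Tomas inequality on the two-sphere \cite{ChrSha-b} and for Strichartz inequalities for the Airy \cite{HunSha}, Schr\"odinger \cite{JiaSha} and fractional Schr\"odinger equations \cite{BOQ}. We show that all these properties fail for \eqref{eq:S}.

We write $\hat f(\xi)=(2\pi)^{-1/2}\int_\R e^{-ix\xi}f(x)\,dx$ and $D=-i\partial_x$. By density, $U$ maps $L^2$ into $L^4(\R;C_0(\R))$, so for almost every $t$ the function $Uf(t)$ is continuous and vanishes at infinity. The explicit form of the propagator gives
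\begin{equation}\label{eq:fourier}
Uf(t,x)=(2it)^{-1/2}e^{ix^2/(4t)}\,U\hat f\Big(-\frac1{4t},\frac x{2t}\Big),
\end{equation}
so the quotient in \eqref{eq:S} takes the same value at $f$ and at $\hat f$.

\begin{definition}
A \emph{maximizer} for $\cS$ is a function $f$ with $\norm f_2=1$ that attains the supremum in \eqref{eq:S}. A \emph{ridge} of a non-zero solution $u$ is a measurable function $X:\R\to\R$ with $|u(t,X(t))|=\norm{u(t)}_\infty$ for almost every $t$.
\end{definition}

For instance, the leftmost maximum point of $|u(t,\cdot)|$ is a ridge. Our main results are as follows.

\begin{theorem}\label{thm:main}
Let $f$ be a maximizer for $\cS$. Then there are $c,C>0$ such that
\begin{equation}\label{eq:main}
c\,\delta\le\norm{f(\cdot+\delta)-f}_2^2\le C\,\delta^{1/2}\qquad\text{for all }0<\delta\le1,
\end{equation}
and the same holds for $\hat f$. In particular, $f$ and $\hat f$ belong to $H^s(\R)$ for all $s<1/4$, neither of them belongs to $H^{1/2}(\R)$, and
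\[
\limsup_{R\to\infty}R\int_{|x|>R}|f|^2\,dx>0.
\]
\end{theorem}

\begin{theorem}\label{thm:corner}
Let $f$ be a maximizer for $\cS$ and let $u=Uf$.
\begin{enumerate}
\item For almost every $t$, at every maximum point $x$ of $|u(t,\cdot)|$,
\[
\limsup_{\delta\to0^+}\frac{2|u(t,x)|-|u(t,x+\delta)|-|u(t,x-\delta)|}{\delta}\ge\frac{4}{\pi^3\cS}\,|u(t,x)|^3>0.
\]
In particular, $u(t,\cdot)$ is not differentiable at $x$.
\item There is no ridge $X$ and no interval on which $|X(t)-X(s)|=o(|t-s|^{1/2})$ uniformly as $|t-s|\to0$.
\end{enumerate}
\end{theorem}

Thus a maximizer has infinite kinetic energy and infinite variance. The next theorem is a quantitative form of this fact.

\begin{theorem}\label{thm:remainder}
There is $c>0$ such that for all non-zero $f\in H^1(\R)$ with $xf\in L^2(\R)$,
\begin{equation}\label{eq:remainder}
\int_\R\norm{Uf(t)}_\infty^4\,dt\le\left(\cS-c\,\frac{\norm f_2^2}{\norm{xf}_2\norm{f'}_2}\right)\norm f_2^4.
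\end{equation}
\end{theorem}

The only other dimension in which the admissible line reaches $r=\infty$ is two. There the $L^2_tL^\infty_x$ estimate is false in general \cite{Montgomery}, but Stefanov \cite{Stefanov} and Tao \cite{Tao} proved that
\begin{equation}\label{eq:R}
\cR:=\sup\left\{\int_\R\norm{e^{it\Delta}f}_\infty^2\,dt\ :\ f\in L^2(\R^2)\text{ radial},\ \norm f_2=1\right\}<\infty.
\end{equation}

\begin{theorem}\label{thm:radial}
The supremum in \eqref{eq:R} is not attained.
\end{theorem}

\begin{remark}
The lower bound in \eqref{eq:main} and part (1) of Theorem \ref{thm:corner} also hold for local maximizers in $L^2$, with $\cS$ replaced by the value of the quotient, because their proofs only use competitors that converge to $f$. Hence no function in $H^{1/2}$ is a local maximizer. For Gaussians this is the case $d=1$, $r=\infty$ of \cite[Thm.~1.2]{GNO}.
\end{remark}

\begin{remark}
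The two exponents in \eqref{eq:main} do not match. We expect the lower bound to give the true order, but we have not proved this.
\end{remark}

\begin{remark}\label{rk:existence}
The existence theorem of \cite{Shao} is quoted in \cite{GNO} for all admissible pairs with $p\neq2$, which includes $(4,\infty)$. Its proof is based on interpolation and, as far as we can see, needs an additional argument for this last pair. None of our proofs uses it. Theorems \ref{thm:main} and \ref{thm:corner} are statements about an arbitrary maximizer, and Theorem \ref{thm:remainder} does not involve maximizers.
\end{remark}

\begin{remark}
Theorem \ref{thm:remainder} has a consequence for finite $r$. Let $\cS_r$ be the supremum of $\norm{Uf}_{L^p_tL^r_x}^p$ over normalized $f$, and let $f_r$ attain it. Since $p(1-2/r)=4$, we have $\norm{Uf(t)}_r^p\le\norm{Uf(t)}_\infty^4$ for normalized $f$, and the left side tends to the right side as $r\to\infty$. Hence $\cS_r\to\cS$ by Fatou's lemma, and \eqref{eq:remainder} shows that $\norm{xf_r}_2\norm{f_r'}_2\to\infty$.
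\end{remark}

Let us describe the mechanism. Two waves with a rapidly oscillating relative phase are almost orthogonal in $L^2$, yet they may reinforce each other in a Strichartz norm. This effect, computed by averaging over the phase, appears in \cite{ChrSha-a,FraLieSab} for the sphere and in \cite{FraSab} for the Airy equation in mixed norms. For a finite exponent $r$, the reinforcement by a small wave is quadratic in its amplitude. For $r=\infty$ it is linear, because the supremum selects a point where the phases agree.

Now a wave of amplitude $\delta$ and wavelength $\delta$ travels at speed of order $1/\delta$, so it needs a mass of order $\delta$ to cover a bounded region for a unit of time. Its gain and its cost are therefore of the same order, and the gain wins if we multiply the wave by a small constant. To find an agreeing phase, one has to move a distance of order $\delta$ away from the maximum of $|u(t,\cdot)|$. The only way for $u$ to resist this perturbation is that $|u|$ drops linearly over that distance.

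The proof of Theorem \ref{thm:remainder} uses the dual form of this idea, in which the ridge is replaced by a random path that jumps by $\delta$ on time intervals of length $\delta^2$. Testing a Strichartz inequality on random paths with Brownian scaling is due to Montgomery-Smith \cite{Montgomery}.

In Section \ref{sec:main} we prove Theorems \ref{thm:main} and \ref{thm:corner}, assuming two consequences of the Euler--Lagrange equation. These are established in Section \ref{sec:EL}. Sections \ref{sec:remainder} and \ref{sec:radial} contain the proofs of Theorems \ref{thm:remainder} and \ref{thm:radial}. Two linear estimates are proved in Appendix \ref{app}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:corner}: Interaction with a fast wave}\label{sec:main}

In this section and the next, $f$ is a maximizer, $u=Uf$ and $M(t):=\norm{u(t)}_\infty$. By conservation of mass, $M(t)>0$. Since $\int M^4\,dt=\cS$, H\"older's inequality gives
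\begin{equation}\label{eq:linear}
\int_\R M(t)^3\norm{U\varphi(t)}_\infty dt\le\cS\norm\varphi_2\qquad\text{for all }\varphi\in L^2(\R),
\end{equation}
with equality for $\varphi=f$. We measure the sharpness of the peak of $|u(t,\cdot)|$ at scale $\delta>0$ by
\[
\kappa_\delta(t):=\frac1\delta\left(M(t)-\sup_{x\in\R}\frac{|u(t,x+\delta)|+|u(t,x-\delta)|}2\right)\ge0.
\]

\begin{proposition}\label{prop:kappa}
Let $c_0:=2/(\pi^3\cS)$. For every measurable $E\subset\R$,
\begin{equation}\label{eq:kappa-int}
\liminf_{\delta\to0}\int_EM^3\kappa_\delta\,dt\ge c_0\int_EM^6\,dt.
\end{equation}
Moreover, for every sequence $\delta_n\to0$,
\begin{equation}\label{eq:kappa-pt}
\limsup_{n\to\infty}\kappa_{\delta_n}(t)\ge c_0M(t)^3\qquad\text{for almost every }t.
\end{equation}
\end{proposition}

We first compute the effect of adding a fast wave to $u$. For $0\le\chi\in C_c^\infty(\R)$ and $\delta>0$, let
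\[
k:=\frac\pi{2\delta},\qquad h_\delta(x):=\delta\,e^{ikx}\chi\Big(-\frac x{2k}\Big),
\]
and
\[
\Gamma_\delta(t):=\frac1\delta\left(\int_0^{2\pi}\norm{u(t)+e^{i\theta}Uh_\delta(t)}_\infty\frac{d\theta}{2\pi}-M(t)\right).
\]

\begin{lemma}\label{lem:fast}
We have $\Gamma_\delta\ge0$ and
\begin{equation}\label{eq:cost}
\int_\R M^3\,\Gamma_\delta\,dt\le\frac\pi2\,\cS\norm\chi_2^2.
\end{equation}
Furthermore, for almost every $t$,
\begin{equation}\label{eq:gain}
\liminf_{\delta\to0}\big(\Gamma_\delta(t)+\kappa_\delta(t)\big)\ge\frac2\pi\,\chi(t).
\end{equation}
\end{lemma}

\begin{proof}
The average of $u+e^{i\theta}Uh_\delta$ over $\theta$ is $u$, so $\Gamma_\delta\ge0$ by the triangle inequality. The average of $\norm{f+e^{i\theta}h_\delta}_2^2$ is $1+\norm{h_\delta}_2^2$. Hence \eqref{eq:linear} and the Cauchy--Schwarz inequality give
\[
\delta\int_\R M^3\,\Gamma_\delta\,dt\le\cS\Big(\sqrt{1+\norm{h_\delta}_2^2}-1\Big)\le\frac\cS2\norm{h_\delta}_2^2.
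\]
Since $\norm{h_\delta}_2^2=2k\delta^2\norm\chi_2^2=\pi\delta\norm\chi_2^2$, this is \eqref{eq:cost}.

By Galilean invariance and scaling,
\[
Uh_\delta(t,x)=\delta\,e^{i(kx-k^2t)}\,U\chi\Big(\frac t{4k^2},\,t-\frac x{2k}\Big)=\delta\,e^{i(kx-k^2t)}\big(\chi(t)+o(1)\big)
\]
as $\delta\to0$, locally uniformly in $(t,x)$. Fix $t$ with $u(t)\in C_0(\R)$. Let $x_\delta$ attain the supremum in the definition of $\kappa_\delta(t)$, and put $a_\pm:=u(t,x_\delta\pm\delta)$. By uniform continuity of $u(t)$, we have $a_+-a_-\to0$ and $|a_\pm|\to M(t)>0$. In particular, $x_\delta$ stays bounded.

We now use $e^{\pm ik\delta}=\pm i$ and the inequality $|a+b|\ge|a|+\re(\overline ab)/|a|$. They show that, for some $\theta_\delta\in\R$ and uniformly in $\theta$,
\[
\big|a_\pm+e^{i\theta}Uh_\delta(t,x_\delta\pm\delta)\big|\ge|a_\pm|\pm y(\theta)-o(\delta),\qquad y(\theta):=\delta\chi(t)\cos(\theta+\theta_\delta).
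\]
Choosing the better sign, we get
\[
\norm{u(t)+e^{i\theta}Uh_\delta(t)}_\infty\ge\frac{|a_+|+|a_-|}2+\left|y(\theta)+\frac{|a_+|-|a_-|}2\right|-o(\delta).
\]
The first term on the right is $M(t)-\delta\kappa_\delta(t)$. Since $y(\theta+\pi)=-y(\theta)$, the average of the second term is at least the average of $|y|$, which is $(2/\pi)\delta\chi(t)$. This proves \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kappa}]
Let $\kappa:=\limsup_n\kappa_{\delta_n}$. We apply Fatou's lemma to $M^3(\Gamma_\delta+\kappa_\delta)$ on $E$ and to $M^3\Gamma_{\delta_n}$ on $\R$. By Lemma \ref{lem:fast}, this gives
\begin{gather}
\liminf_{\delta\to0}\int_EM^3\kappa_\delta\,dt\ge\frac2\pi\int_EM^3\chi\,dt-\frac\pi2\,\cS\norm\chi_2^2,\label{eq:fatou1}\\
\int_\R M^3\Big(\frac2\pi\chi-\kappa\Big)_+dt\le\frac\pi2\,\cS\norm\chi_2^2.\label{eq:fatou2}
\end{gather}
By approximation and Fatou's lemma again, both inequalities hold for all $0\le\chi\in L^2(\R)$. For a bounded set $F$ on which $M$ is bounded, take $\chi=\pi c_0M^3\one_F$. Then
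\[
\frac2\pi\chi=2c_0M^3\one_F,\qquad\frac\pi2\,\cS\norm\chi_2^2=c_0\int_FM^6\,dt.
\]
Letting $F$ increase to $E$ in \eqref{eq:fatou1}, we obtain \eqref{eq:kappa-int}. If $F\subset\{\kappa<c_0M^3\}$ had positive measure, the left side of \eqref{eq:fatou2} would be strictly larger than the right side. This proves \eqref{eq:kappa-pt}.
\end{proof}

For the remaining assertions we need the Euler--Lagrange equation. Our inner product is antilinear in the first argument. Given a measurable $X:\R\to\R$ and $G\in L^{4/3}(\R)$, define $T^*G\in L^2(\R)$ by
\begin{equation}\label{eq:T}
\langle T^*G,h\rangle=\int_\R\overline{G(t)}\,Uh(t,X(t))\,dt,\qquad\text{so that}\qquad\norm{T^*G}_2\le\cS^{1/4}\norm G_{4/3}.
\end{equation}
Let $X$ be a ridge of $u$ and let $g(t):=M(t)^2u(t,X(t))$. Then $\norm{T^*g}_2\le\cS=\langle T^*g,f\rangle$. The equality case of the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:EL}
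\cS f=T^*g,\qquad|g|=M^3.
\end{equation}
The next two statements are deduced from \eqref{eq:EL} in Section \ref{sec:EL}.

\begin{proposition}\label{prop:decay}
The function $M$ is bounded, and there is $C>0$ such that for all $R\ge1$,
\begin{gather}
\int_{|x|>R}|f|^2\,dx+\int_{|\xi|>R}|\hat f|^2\,d\xi\le CR^{-1/2},\label{eq:decay}\\
\int_{\{t:\ |X(t)|>R(1+|t|)\}}M^4\,dt\le CR^{-1}.\label{eq:far}
\end{gather}
\end{proposition}

\begin{lemma}\label{lem:slow}
Assume that $|X(t)-X(s)|=o(|t-s|^{1/2})$ uniformly on a compact interval $I$, and let $E$ be a compact interval in the interior of $I$. Then
\[
\big\langle T^*(\one_Eg),\,(1-\cos\delta D)f\big\rangle=o(\delta)\qquad\text{as }\delta\to0.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The operator $\cos\delta D$ is the average of the translations by $\pm\delta$. Therefore
\[
\delta\kappa_\delta(t)\le M(t)-\norm{(\cos\delta D)u(t)}_\infty\le\norm{(2-\cos\delta D)u(t)}_\infty-M(t).
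\]
We multiply by $M^3$, integrate and use \eqref{eq:linear}. This yields
\begin{align*}
\delta\int_\R M^3\kappa_\delta\,dt&\le\cS\big(\norm{(2-\cos\delta D)f}_2-1\big)\\
&\le\frac\cS2\int_\R(1-\cos\delta\xi)(3-\cos\delta\xi)|\hat f|^2\,d\xi\le\cS\norm{f(\cdot+\delta)-f}_2^2.
\end{align*}
By \eqref{eq:kappa-int},
\[
\liminf_{\delta\to0}\frac{\norm{f(\cdot+\delta)-f}_2^2}\delta\ge\frac2{\pi^3\cS^2}\int_\R M^6\,dt>0.
\]
The numerator is continuous and positive for $\delta>0$, so the lower bound in \eqref{eq:main} follows. On the other hand,
\begin{equation}\label{eq:layer}
\norm{f(\cdot+\delta)-f}_2^2\le\int_\R\min\{\delta^2\xi^2,4\}|\hat f|^2\,d\xi=2\delta^2\int_0^{2/\delta}R\left(\int_{|\xi|>R}|\hat f|^2\,d\xi\right)dR.
\end{equation}
Hence \eqref{eq:decay} gives the upper bound in \eqref{eq:main}, and it also gives $f\in H^s$ for $s<1/4$. Combining \eqref{eq:layer} with the lower bound, we see that $R\int_{|\xi|>R}|\hat f|^2\,d\xi$ does not tend to zero. In particular, $f\notin H^{1/2}$. Finally, $\hat f$ is a maximizer by \eqref{eq:fourier}, so all of this applies to it as well.
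\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corner}]
At a maximum point $x$, the quotient in part (1) is at least $2\kappa_\delta(t)$. Thus (1) follows from \eqref{eq:kappa-pt}. For (2), note that
\[
\delta\,M(t)^3\kappa_\delta(t)\le\re\Big(\overline{g(t)}\,\big((1-\cos\delta D)u\big)(t,X(t))\Big).
\]
If a ridge satisfied the hypothesis of Lemma \ref{lem:slow}, we would get $\int_EM^3\kappa_\delta\,dt\to0$ for an interval $E$ of positive length. This contradicts \eqref{eq:kappa-int}.
\end{proof}

\section{Consequences of the Euler--Lagrange equation}\label{sec:EL}

In this section, constants may depend on $f$.

\subsection{Boundedness}

We begin with the first assertion of Proposition \ref{prop:decay}. The argument is of the type used for conformally invariant integral equations; compare \cite{Li}. Let $AG:=|\cdot|^{-1/2}*G$. We test \eqref{eq:EL} against $e^{-it\partial_x^2}\varphi$ with $\varphi\in L^1\cap L^2$ and use the dispersive estimate. This gives
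\begin{equation}\label{eq:sub}
M\le C_0\,A(M^3).
\end{equation}
Let $\mu>0$. Splitting the convolution at distance $\mu^{-4}$, and using $M^3\in L^{4/3}$ for the far part, we find
\[
C_0\,A(M^3\one_{\{M\le\mu\}})\le C_1\mu,
\]
where $C_1\geq1$ does not depend on $\mu$. Hence $M\le2C_0\,A(M^3\one_{\{M>\mu\}})$ on the set $\{M>2C_1\mu\}$. By the Hardy--Littlewood--Sobolev inequality, $a(\mu):=\|M\one_{\{M>\mu\}}\|_4$ satisfies
\[
a(2C_1\mu)\le C\,a(\mu)^3.
\]
Since $a(\mu)\to0$ as $\mu\to\infty$, iteration shows that $a$ decays faster than any power. In particular, $M^3\in L^3\cap L^{4/3}$. The kernel of $A$ belongs to $L^{3/2}+L^4$, so $M$ is bounded by \eqref{eq:sub}.

\subsection{Proof of Proposition \ref{prop:decay}}

Define the non-increasing function
\[
\tau(R):=\norm{\one_{\{|x|>R\}}f}_2+\big\|\one_{\{|\xi|>R\}}\hat f\big\|_2+R^{-1}.
\]
It does not change if $f$ is replaced by $\hat f$. Below, $j$ and $R$ range over $1,2,4,\dots$. Let $I_0:=[-1/2,1/2]$ and $E_j:=\{t\in I_0:|X(t)|>4j\}$. By Lemma \ref{lem:local}(1) and the boundedness of $M$,
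\begin{equation}\label{eq:Ej}
\int_{E_j}M^4\,dt+\int_{E_j}M^6\,dt\le C\tau(j)^4.
\end{equation}

Let $\norm h_2=1$, and assume that $h$ or $\hat h$ vanishes on $[-R,R]$. By \eqref{eq:EL},
\[
\cS\,|\langle f,h\rangle|\le\int_\R M^3\,|Uh(t,X(t))|\,dt.
\]
We split $I_0$ into $I_0\setminus E_1$, the sets $E_j\setminus E_{2j}$ with $j<R$, and $E_R$. On $E_R$ we use H\"older's inequality and \eqref{eq:S}. On the other sets we use the Cauchy--Schwarz inequality and Lemma \ref{lem:local}(2). With \eqref{eq:Ej}, this gives
\[
\int_{I_0}M^3\,|Uh(t,X(t))|\,dt\le CR^{-1/4}+C\sum_{j<R}(j/R)^{1/4}\tau(j)^2+C\tau(R)^3.
\]
By \eqref{eq:fourier}, the substitution $t\mapsto-1/(4t)$ turns the integral over $\R\setminus I_0$ into the integral over $I_0$ for the pair $\hat f,\hat h$, with ridge $X(t)/(2t)$. So it obeys the same bound. We take the supremum over $h$ and use $\tau(1)\ge1$ and $\tau\le3$ to obtain
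\begin{equation}\label{eq:recursion}
\tau(R)\le C\sum_{j\le R}(j/R)^{1/4}\tau(j)^2.
\end{equation}

Let $B(R):=\max_{j\le R}j^{1/6}\tau(j)$. For any $j_0$, separating the terms with $j\le j_0$ in \eqref{eq:recursion} gives
\[
B(R)\le C_{j_0}+C\tau(j_0)B(R),
\]
where $C$ is independent of $j_0$ and $R$. Since $\tau(j_0)\to0$ as $j_0\to\infty$, the function $B$ is bounded. Hence $\sum_jj^{1/4}\tau(j)^2<\infty$, and \eqref{eq:recursion} gives $\tau(R)\le CR^{-1/4}$. This is \eqref{eq:decay}. Finally, \eqref{eq:far} follows from \eqref{eq:Ej}, applied to $f$ for $t\in I_0$ and to $\hat f$ for $t\notin I_0$. \qed

\subsection{Proof of Lemma \ref{lem:slow}}

Let $\beta\in C^\infty_c(\R)$ be real and supported in $\{1/2\le|\xi|\le2\}$, with $\sum_{k\in2^\Z}\beta(\xi/k)^2=1$ for $\xi\ne0$. Put $P_k:=\beta(D/k)$ and
\[
K(t,x):=\frac1{2\pi}\int_\R\beta(\xi)^2e^{ix\xi-it\xi^2}\,d\xi.
\]
The function $K$ is bounded, and integration by parts gives
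\begin{equation}\label{eq:K}
|K(t,x)|+|\partial_x^2K(t,x)|\le C(1+|t|)^{-2}\qquad\text{if }|x|\le|t|/2.
\end{equation}
Moreover $\int_\R K(t,0)\,dt=0$, because the Fourier transform of $K(\cdot,0)$ vanishes near the origin. For $J\subset\R$ let $\varphi_J:=T^*(\one_Jg)$. Then
\begin{equation}\label{eq:field}
U(P_k^2\varphi_J)(t,x)=k\int_JK\big(k^2(t-s),\,k(x-X(s))\big)\,g(s)\,ds.
\end{equation}

First let $J\subset I$ and $G:=\one_Jg$. By \eqref{eq:T} and \eqref{eq:field},
\[
k\norm{P_k\varphi_J}_2^2=\iint\overline{G(t)}\,G(t-\sigma/k^2)\,K\Big(\sigma,\,k\big(X(t)-X(t-\sigma/k^2)\big)\Big)\,dt\,d\sigma.
\]
By hypothesis, on the support of the integrand the second argument of $K$ is at most $C|\sigma|^{1/2}$ in absolute value. For fixed $\sigma$, it tends to zero uniformly in $t$ as $k\to\infty$. By \eqref{eq:K} and dominated convergence in $\sigma$,
\begin{equation}\label{eq:noradiation}
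k\norm{P_k\varphi_J}_2^2\to\norm G_2^2\int_\R K(\sigma,0)\,d\sigma=0.
\end{equation}

Next, for a small fixed $\eps>0$, write $\R\setminus I=Z_k\cup W_k$ as a disjoint union, where $Z_k$ is the part on which $|X(s)|>\eps k(1+|s|)$. By \eqref{eq:EL},
\[
\cS f=\varphi_I+\varphi_{Z_k}+\varphi_{W_k},
\]
and $\norm{\varphi_{Z_k}}_2\le Ck^{-3/4}$ by \eqref{eq:T} and \eqref{eq:far}. For $t\in E$ and $s\notin I$ we have $|t-s|\ge c(1+|s|)$, and $X$ is bounded on $E$. Hence, if $\eps$ is small and $k\ge k_0$, then $|x-X(s)|\le k|t-s|/2$ whenever $t\in E$, $|x-X(t)|\le1$ and $s\in W_k$. For such $t$ and $x$, \eqref{eq:K} and \eqref{eq:field} give
\[
\big|\partial_x^2U(P_k^2\varphi_{W_k})(t,x)\big|\le Ck^{-1}.
\]
We use this bound for $\varphi_{W_k}$, and the Cauchy--Schwarz inequality with \eqref{eq:noradiation} for the other two terms. For $k\ge k_0$ and $\delta\le1$ we obtain
\[
\big|\big\langle\varphi_E,(1-\cos\delta D)P_k^2f\big\rangle\big|\le\frac{\eps_k}k\min\{\delta^2k^2,1\}+\frac{C\delta^2}k,
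\]
where $\eps_k$ does not depend on $\delta$ and tends to zero as $k\to\infty$. The sum of the right side over dyadic $k\ge k_0$ is $o(\delta)$. The frequencies $k<k_0$ contribute $O(\delta^2)$. \qed

\section{A Strichartz inequality with a remainder term}\label{sec:remainder}

In this section $f$ is no longer a maximizer, and all constants are absolute. We keep the notation $u=Uf$ and $M(t)=\norm{u(t)}_\infty$.

\begin{proposition}\label{prop:remainder}
There is $c>0$ such that for all $f\in H^1(\R)$ with $\norm f_2=1$,
\[
\norm M_4^2\le\cS^{1/2}-c\,\frac{\norm M_6^{12}}{\norm{f'}_2^2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:remainder}]
Let $\norm f_2=1$, $P:=\int M^6\,dt$ and $Q:=\int|t|M^6\,dt$. By \eqref{eq:fourier}, replacing $f$ by $\hat f$ preserves $\norm M_4$ and turns $P$ into $2Q$. We apply Proposition \ref{prop:remainder} to both functions and take the geometric mean:
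\begin{equation}\label{eq:PQ}
\cS^{1/2}-\norm M_4^2\ge c\,\frac{PQ}{\norm{xf}_2\norm{f'}_2}.
\end{equation}
H\"older's inequality on $\{|t|\le Q/P\}$ and on its complement gives $\norm M_4^4\le2^{4/3}(PQ)^{1/3}$. Thus, if $\norm M_4^4\ge\cS/2$, then $PQ$ is bounded below and \eqref{eq:PQ} implies \eqref{eq:remainder}. Otherwise \eqref{eq:remainder} follows from Heisenberg's inequality $\norm{xf}_2\norm{f'}_2\ge1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:remainder}]
Let $N:=\norm M_4$, $P:=\norm M_6^6$ and $H:=\norm{f'}_2$. Since $f\in H^1$, the function $M$ is bounded, so $P<\infty$, and we may choose a ridge $X$ with $|u(t,X(t))|=M(t)$ for every $t$. Put
\[
G(t):=N^{-3}M(t)^2u(t,X(t)),\qquad\psi:=T^*G.
\]
Then $\norm G_{4/3}=1$, $\norm\psi_2^2\le\cS^{1/2}$ and $\langle\psi,f\rangle=N$. For a small absolute constant $\eps>0$, let
\[
\delta:=\eps P/H^2,\qquad\ell:=\delta^2.
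\]
For $s\in[0,\ell)$ we consider the times $t_j:=s+j\ell$, $j\in\Z$.

We first claim that, for every $s$,
\begin{equation}\label{eq:sampling}
\ell\sum_j|G(t_j)|^2\ge cP.
\end{equation}
Indeed, the Cauchy--Schwarz inequality in $\xi$ gives $\norm{u(t)-u(t')}_\infty\le CH|t-t'|^{1/4}$. Let $\eta:=CH\ell^{1/4}$, so that $\eta^2=C^2\eps P$. If $|t-t_j|\le\ell/2$ and $M(t)\ge2\eta$, then $M(t)\le2M(t_j)$. Therefore
\[
P\le4\eta^2N^4+2^6\,\ell\sum_jM(t_j)^6.
\]
Since $N^4\le\cS$ and $|G|^2=N^{-6}M^6$, this gives \eqref{eq:sampling} for all small $\eps$, with $c$ independent of $\eps$.

Next, let $Z(s):=(\ell\sum_j|G(t_j)|^{4/3})^{3/4}$. The average of $Z^{4/3}$ over $s$ is $1$, so the average of $Z$ is at most $1$. If $Z(s)<\infty$ and $\sigma\in\{\pm1\}^\Z$, define $\psi_{s,\sigma}\in L^2$ by
\[
\langle\psi_{s,\sigma},h\rangle=\sum_j\overline{G(t_j)}\int_{t_j-\ell/2}^{t_j+\ell/2}Uh\big(t,X(t_j)+\sigma_j\delta\big)\,dt.
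\]
This is an instance of \eqref{eq:T} with a piecewise constant path. Hence $\norm{\psi_{s,\sigma}}_2^2\le\cS^{1/2}Z(s)^2$, and the series converges in $L^2$, uniformly in $\sigma$. With $\sinc y=(\sin y)/y$, its $j$-th term has Fourier transform
\[
\frac{\ell\,G(t_j)}{\sqrt{2\pi}}\,e^{it_j\xi^2-iX(t_j)\xi}\,\sinc(\delta^2\xi^2/2)\,\big(\cos\delta\xi-i\sigma_j\sin\delta\xi\big).
\]
Let the signs $\sigma_j$ be independent and uniformly distributed, and let $\psi_s$ be the expectation of $\psi_{s,\sigma}$. Then
\[
\mathbb E\norm{\psi_{s,\sigma}}_2^2=\norm{\psi_s}_2^2+b\,\delta\,\ell\sum_j|G(t_j)|^2,\qquad b:=\frac1{2\pi}\int_\R\sinc^2(y^2/2)\sin^2y\,dy>0.
\]
By \eqref{eq:sampling}, we conclude that
\begin{equation}\label{eq:each-s}
\big(\norm{\psi_s}_2^2+c\,\delta P\big)^{1/2}\le\cS^{1/4}Z(s).
\end{equation}

Let $m(\xi):=\sinc(\delta^2\xi^2/2)\cos\delta\xi$. For Schwartz functions $h$ we have
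\[
\langle\psi_s,h\rangle=\ell\sum_j\overline{G(t_j)}\,U(m(D)h)(t_j,X(t_j)),
\]
so the average of $\psi_s$ over $s$ is $m(D)\psi$. The left side of \eqref{eq:each-s} is a convex function of $\psi_s$, and Jensen's inequality gives
\[
\norm{m(D)\psi}_2^2\le\cS^{1/2}-c\,\delta P.
\]
We combine this with $\norm\psi_2^2\le\cS^{1/2}$ and with $2/(1+m^2)\le1+C\delta^2\xi^2$. By the Cauchy--Schwarz inequality,
\[
N^2\le\Big\langle\psi,\frac{1+m(D)^2}2\,\psi\Big\rangle\Big\langle f,\frac2{1+m(D)^2}\,f\Big\rangle\le\Big(\cS^{1/2}-\frac c2\,\delta P\Big)\big(1+C\delta^2H^2\big).
\]
Since $\delta P=\eps P^2/H^2$ and $\delta^2H^2=\eps^2P^2/H^2$, the proposition follows by choosing $\eps$ small.
\end{proof}

\section{Radial functions in the plane}\label{sec:radial}

Here the role of the fast wave is played by a second copy of the maximizer.

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Assume that $f$ attains the supremum in \eqref{eq:R}, and let $u(t)=e^{it\Delta}f$. By density, $u\in L^2(\R;C_0(\R^2))$. Since $f$ is radial,
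\[
u(t,0)=\frac12\int_0^\infty e^{-it\lambda}\hat f(\sqrt\lambda)\,d\lambda,
\]
and by Plancherel's theorem this is non-zero on a set of times of positive measure. Almost every such time is a Lebesgue point of $u$. After a translation in time, we may therefore assume that $f\in C_0(\R^2)$, that $f(0)\ne0$, and that
\begin{equation}\label{eq:lebesgue}
\frac1\eps\int_{|t|<\eps}\norm{u(t)-f}_\infty^2\,dt\to0\qquad\text{as }\eps\to0.
\end{equation}
Define the radial function $h_\eps$ by $\hat{h_\eps}(\xi):=2i\eps f(2\eps\xi)$, so that $\norm{h_\eps}_2=1$. The two-dimensional version of \eqref{eq:fourier} gives
\[
v_\eps(t,x):=e^{it\Delta}h_\eps(x)=\frac\eps t\,e^{i|x|^2/(4t)}\,u\Big(-\frac{\eps^2}t,\frac{\eps x}t\Big).
\]
In particular,
\[
\int_\R\norm{v_\eps(t)}_\infty^2dt=\cR,\qquad\int_{|t|>\eps}\norm{v_\eps(t)}_\infty^2dt=\int_{|t|<\eps}\norm{u(t)}_\infty^2dt.
\]
Let
\[
F_\eps(t):=\int_0^{2\pi}\norm{u(t)+e^{i\theta}v_\eps(t)}_\infty^2\frac{d\theta}{2\pi}.
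\]
The average of $\norm{f+e^{i\theta}h_\eps}_2^2$ over $\theta$ is $2$, so $\int_\R F_\eps\,dt\le2\cR$. By Jensen's inequality, $F_\eps(t)$ dominates both $\norm{u(t)}_\infty^2$ and $\norm{v_\eps(t)}_\infty^2$. Using the second bound for $|t|<\eps$, we find
\begin{equation}\label{eq:budget}
\int_{|t|>\eps}\big(F_\eps(t)-\norm{u(t)}_\infty^2\big)\,dt\le2\int_{|t|<\eps}\norm{u(t)}_\infty^2\,dt=4\eps\norm f_\infty^2+o(\eps).
\end{equation}
By the first bound, the integrand on the left is non-negative.

Fix $L>1$ and consider the times $t=\eps s$ with $1\le s\le L$. By \eqref{eq:lebesgue}, along a sequence $\eps\to0$ both $u(\eps s)$ and $u(-\eps/s)$ converge uniformly to $f$ for almost every such $s$. Then
\[
u(\eps s,x)+e^{i\theta}v_\eps(\eps s,x)=f(x)+s^{-1}e^{i\theta+i|x|^2/(4\eps s)}f(x/s)+o(1),
\]
uniformly in $x$ and $\theta$. Let $x_0$ be a maximum point of $|f|$. In any fixed neighborhood of $x_0$, the exponential takes every value of modulus one once $\eps$ is small. Hence
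\[
\liminf_{\eps\to0}F_\eps(\eps s)\ge\big(\norm f_\infty+s^{-1}|f(x_0/s)|\big)^2.
\]
We divide \eqref{eq:budget} by $\eps$ and apply Fatou's lemma to get
\[
\int_1^L|f(x_0/s)|\,\frac{ds}s\le2\norm f_\infty.
\]
Since $f$ is continuous and $f(0)\ne0$, the left side diverges as $L\to\infty$. This is a contradiction.
\end{proof}

\appendix

\section{Two local estimates}\label{app}

\begin{lemma}\label{lem:local}
Let $I_0=[-1/2,1/2]$. There is $C>0$ such that the following holds for all $j,R\ge1$ and $h\in L^2(\R)$.
\begin{enumerate}
\item We have
\[
\norm{Uh}_{L^4(I_0;L^\infty(\{|x|>4j\}))}\le C\Big(\norm{\one_{\{|x|>j\}}h}_2+\big\|\one_{\{|\xi|>j\}}\hat h\big\|_2+j^{-1}\norm h_2\Big).
\]
\item If $h$ or $\hat h$ vanishes on $[-R,R]$, then
\[
\norm{Uh}_{L^2(I_0;L^\infty([-j,j]))}\le C(j/R)^{1/4}\norm h_2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty((-2,2))$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. Let $\Lambda\ge1$, $t\in I_0$ and $|z|\ge3\Lambda$. Then $|z-2t\xi|\ge|z|/3$ on the support of $\zeta(\xi/\Lambda)$. Two integrations by parts bound the convolution kernel of $e^{it\partial_x^2}\zeta(D/\Lambda)$ at $z$ by $C\Lambda^{-1}|z|^{-2}$. Consequently,
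\begin{equation}\label{eq:speed}
\big|U(\zeta(D/\Lambda)\varphi)(t,x)\big|\le C\Lambda^{-1}\norm\varphi_2\qquad\text{if }t\in I_0\text{ and }\operatorname{dist}(x,\operatorname{supp}\varphi)\ge3\Lambda.
\end{equation}
To prove (1), we apply \eqref{eq:speed} with $\Lambda=j$ and $\varphi=\one_{\{|x|\le j\}}h$, and we apply \eqref{eq:S} to
\[
h-\zeta(D/j)\varphi=(1-\zeta(D/j))h+\zeta(D/j)\one_{\{|x|>j\}}h.
\]

In (2) we may assume $R\ge8j$, since otherwise the claim follows from \eqref{eq:S}. Suppose first that $\hat h$ vanishes on $[-R,R]$, so that $h=(1-\zeta(2D/R))h$. Let $K_R(t,z)$ be the convolution kernel of $e^{it\partial_x^2}(1-\zeta(2D/R))^2$. By the dispersive estimate, $|K_R(t,z)|\le C|t|^{-1/2}$. If $|z|\le2j$ and $|t|\ge4j/R$, then $|z-2t\xi|\ge|t\xi|$ for $|\xi|\ge R/2$, and two integrations by parts give $|K_R(t,z)|\le Ct^{-2}R^{-3}$. Hence
\[
\int_\R\sup_{|z|\le2j}|K_R(t,z)|\,dt\le C(j/R)^{1/2},
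\]
and (2) follows from the $TT^*$ argument and Young's inequality. If instead $h$ vanishes on $[-R,R]$, we take $\Lambda=R/4$, apply \eqref{eq:speed} to $\zeta(D/\Lambda)h$, and apply the case just proved to $(1-\zeta(D/\Lambda))h$.
\end{proof}

\end{document}
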